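\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\qed}{\null\hfill\rule{2mm}{2mm}}
\def\sep{{\rm sep}}
\def\eirr{e_{{\rm irr}}}

\begin{document}

\title{{\Large{\bf A short proof of a root separation bound\\
for irreducible integer polynomials}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the lower bound of Bugeaud and Dujella for the root
separation exponent of irreducible integer polynomials of degree $d\ge 4$.
It consists in taking the odd part of a cube, and it yields the exponent
$2d/3-1/2$, which equals theirs for $d=4$ and is larger for $d\ge 5$.
\end{abstract}

\section{Introduction}

Let $P(x)$ be an integer polynomial of degree $d\ge 2$ without multiple roots.
We write $H(P)$ for its height, that is, the largest modulus of a coefficient,
and $\sep(P)$ for the least distance between two of its roots. Put
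$$
e(d):=\limsup_{\deg(P)=d,\ H(P)\to+\infty}\frac{-\log \sep(P)}{\log H(P)},
$$
and define $\eirr(d)$ in the same way, with $P(x)$ running through irreducible
polynomials only.

Mahler \cite{Mah64} proved that $e(d)\le d-1$. Irreducible polynomials attain
this exponent for $d=2$ and, by work of Evertse \cite{Ev} and Sch\"onhage
\cite{Sch}, for $d=3$. In higher degree, Bugeaud and Mignotte \cite{BM1} showed
that $\eirr(d)\ge d/2$ when $d$ is even, and Beresnevich, Bernik, and G\"otze
\cite{BBG} that $\eirr(d)\ge (d+1)/3$ for all $d$. Both estimates were improved
by the main theorem of Bugeaud and Dujella \cite{BD1}:
\begin{equation}\label{bd}
\eirr(d)\ge \frac d2+\frac{d-2}{4(d-1)},\quad\mbox{for $d\ge 4$}.
\end{equation}
Using reducible polynomials, the same authors \cite{BD2} later obtained
$$
e(d)\ge \frac{2d-1}{3},\quad\mbox{for $d\ge 4$};
$$
see \cite[Section 4]{Bu26} for recent progress on reducible quartics and
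quintics, due to Badziahin and Pejkovi\'c. We know of no other proof of
(\ref{bd}), and of no earlier improvement of it.

The purpose of this note is to prove (\ref{bd}) by a simpler argument, which
also gives more.

\begin{theorem}\label{tm1}
Every integer $d\ge 2$ satisfies
$$
\eirr(d)\ge \frac{4d-3}{6}.
$$
\end{theorem}

This contains (\ref{bd}) for all $d\ge 4$, because
$$
\frac{4d-3}{6}-\Bigl(\frac d2+\frac{d-2}{4(d-1)}\Bigr)
=\frac{(d-4)(2d-3)}{12(d-1)}.
$$

The idea is as follows. If $N$ is odd, then the odd part of the cube of a series
$f(z)=A(z^2)+z^NB(z^2)$ is $z^NP(z^2)$, where
$$
P=B\,(3A^2+x^NB^2).
$$
When $N$ is large, the second factor has two very close roots near a small zero
of $A$. So we need a series $f$ which has no odd terms of low order and whose
cube is a polynomial. It is obtained by differentiating a binomial series.

For example, when $d=2$ the construction of Section 3, which depends on a
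positive integer $a$, gives
$$
f(z)=(1+z)^{1/3}\bigl(81-27z-3(b+8)z^2+bz^3\bigr),\quad\mbox{with $b=70a+21$}.
$$
Here $N=5$ and
$$
-P(x)/8=b^2(b+9)x^2-54(b^2+b-32)x+729(b-7).
$$
This polynomial has height $O(a^3)$ and discriminant $-432^2(b-16)$, so its
roots are complex conjugates at distance $O(a^{-5/2})$. In degree $d$ the height
is still $O(a^3)$, while the distance becomes $O(a^{-(4d-3)/2})$.

\section{Relation to earlier constructions}

The proof of (\ref{bd}) in \cite{BD1} starts from an expression of apparent
degree $2d-2$, whose top terms cancel by the recurrence for Catalan numbers.
Its leading coefficient and its largest coefficient are then determined.
Finally, the polynomial is expanded, with an explicit main term, at points whose
distance from an auxiliary root is of order $a^{-d^2+d/2+1}$, so as to exhibit
two sign changes.

The proof below uses no combinatorial identity and computes no coefficient of
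$P(x)$. It locates a single root, and only to within $O(1/a)$; the second root
is its complex conjugate. One resultant estimate gives both the exact degree
and the irreducibility. Unlike the Eisenstein criterion used in \cite{BD1}, it
applies only for large $a$, which is all that the theorem requires. We make no
claim about monic polynomials, for which see \cite{BD2}.

Several ingredients are borrowed. Perturbing a square by a high power of $x$ is
the principle behind Mignotte's polynomials $x^d-2(ax-1)^2$ \cite{Mig} and the
families in \cite{BM1,BD1}. Polynomials of degree three in the parameter appear,
in reducible form, in \cite{BD2}. Section 4 of that paper also bounds from below,
by means of a resultant, the degree of a pair of close complex conjugate roots,
as we do here. For the polynomial $W(z)$ defined below, $W(-z)/W(z)$ is a
Pad\'e-type approximant to $((1+z)/(1-z))^{1/3}$. Such approximants are classical
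in the hypergeometric method of Thue and Siegel (see \cite{BMO} for explicit
formulas), and (\ref{deff}) is a formula of Rodrigues type for them. Lastly,
substituting good approximations to a cubic irrational into a cubic form is the
idea behind the case $d=3$ in \cite{Ev,Sch}. Our family was found by doing this
over $\mathbb{Q}[x]$ instead of $\mathbb{Z}$, and then regarding $x$ as the
unknown. None of these works is needed to read the proof.

\section{Proof of Theorem 1: the odd part of a cube}

Fix $d\ge 2$, put $N=4d-3$, and let $a$ be a large positive integer. The
constants implied by $O$ and $\ll$ depend only on $d$.

\medskip
\noindent{\it The polynomial.}
With $D=z\,{\rm d}/{\rm d}z$, define, for $|z|<1$,
\begin{equation}\label{deff}
f(z)=3^{2d-1}(1+aD)(D-1)(D-3)\cdots(D-N+2)\,(1+z)^{2d-2/3}.
\end{equation}
There are $2d-1$ operators here, each accompanied by a factor $3$. Since
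$$
D\bigl((1+z)^sQ\bigr)=(1+z)^{s-1}\bigl(szQ+z(1+z)Q'\bigr),
$$
each of them lowers the exponent of $1+z$ by one and raises the degree of the
polynomial factor by at most one. Hence
$$
f(z)=(1+z)^{1/3}\,W(z),\quad\mbox{with}\quad
W\in\mathbb{Z}[z],\quad \deg W\le 2d-1,\quad H(W)\ll a.
$$
On the other hand, $Dz^m=mz^m$ gives $f(z)=\sum_{m\ge 0}(1+am)c_mz^m$, where
$$
c_m=3^{2d-1}(m-1)(m-3)\cdots(m-N+2)\binom{2d-2/3}{m}.
$$
We see that $c_m=0$ for odd $m<N$, that $c_N\ne 0$, and that $c_0>0>c_2$.
Thus $f(z)=A(z^2)+z^NB(z^2)$ for real power series $A$ and $B$, and the odd part
of $f(z)^3$ is $z^NP(z^2)$, where
\begin{equation}\label{defP}
P(x)=B(x)\bigl(3A(x)^2+x^NB(x)^2\bigr).
\end{equation}
But $f(z)^3=(1+z)W(z)^3$ is an integer polynomial of degree at most
$6d-2=N+2d+1$. Therefore
$$
P\in\mathbb{Z}[x],\quad \deg P\le d,\quad H(P)\ll a^3.
$$

\medskip
\noindent{\it Two close roots.}
Put $\lambda=-c_0/(2c_2)>0$. Each of $A$ and $B$ has the form $S+aT$, with
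series $S$ and $T$ independent of $a$ and convergent for $|x|<1$. So, in the
disk $|ax-\lambda|\le\lambda$, their first terms give
$$
A(x)=2c_2(ax-\lambda)+O(1/a),\quad A'(x)=2c_2a+O(1),\quad B(x)=Nc_Na+O(1).
$$
By (\ref{defP}), we have $P(x)/a=12Nc_Nc_2^2\,(ax-\lambda)^2+O(1/a)$ there, and
Rouch\'e's theorem provides a root $\alpha$ of $P$ with
$|a\alpha-\lambda|<\lambda$. As $\alpha$ and $B(\alpha)$ are nonzero,
\begin{equation}\label{root}
3A(\alpha)^2=-\alpha^NB(\alpha)^2,\quad\mbox{whence}\quad
0<|A(\alpha)|\ll a^{1-N/2}.
\end{equation}
If $\alpha$ were real it would be positive, contradicting (\ref{root}). So
$\overline{\alpha}$ is a second root in the disk. Integrating $A'$ along the
segment between them, we get
$A(\alpha)-\overline{A(\alpha)}=(\alpha-\overline{\alpha})(2c_2a+O(1))$, and so
\begin{equation}\label{close}
0<|\alpha-\overline{\alpha}|\ll a^{-N/2}.
\end{equation}

\medskip
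\noindent{\it Irreducibility.}
Write $W(z)+W(-z)=U(z^2)$. Then $U\in\mathbb{Z}[x]$ has degree at most $d-1$ and
height $O(a)$. By (\ref{root}), one of the square roots $\zeta$ of $\alpha$
satisfies $f(\pm\zeta)=(1\pm i\sqrt3)A(\alpha)$. Since
$W(\pm\zeta)=(1\pm\zeta)^{-1/3}f(\pm\zeta)$ and $|\zeta|\ll a^{-1/2}$, it follows that
$$
U(\alpha)=\bigl(2+O(a^{-1/2})\bigr)A(\alpha),\quad\mbox{whence}\quad
0<|U(\alpha)|\ll a^{1-N/2}.
$$

Let $R(x)=r(x-\alpha_1)\cdots(x-\alpha_n)$ be the minimal polynomial of $\alpha$
over $\mathbb{Z}$, with $\alpha_1=\alpha$ and $\alpha_2=\overline{\alpha}$, and
let $M(R)=|r|\prod_j\max(1,|\alpha_j|)$ be its Mahler measure. Since $R$ divides
$P$ in $\mathbb{Z}[x]$, Landau's inequality $M(P)\le\sqrt{d+1}\,H(P)$
(see \cite[Appendix A]{BuLiv}) gives $M(R)\le M(P)\ll a^3$. The number
$r^{d-1}\prod_jU(\alpha_j)$ is an integer multiple of the resultant of $R$ and
$U$, and it is nonzero because $U(\alpha)\ne 0$. Using
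$|U(\alpha_j)|\ll a\max(1,|\alpha_j|)^{d-1}$ for $j\ge 3$, we obtain
$$
1\ll M(R)^{d-1}\,a^{n-2}\,|U(\alpha)|^2\ll a^{3(d-1)+(n-2)+(2-N)}=a^{n-d}.
$$
Hence $n=d$ when $a$ is large, and $P$ is an integer multiple of $R$.

Thus $R$ is irreducible of degree $d$, its height is $O(a^3)$, and (\ref{close})
yields
$$
\sep(R)\ll a^{-N/2}\ll H(R)^{-N/6}.
$$
As $a$ tends to infinity, $\sep(R)$ tends to $0$, so $H(R)$ tends to infinity.
Consequently, $\eirr(d)\ge N/6=(4d-3)/6$.
\qed

\end{document}
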